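\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hc}{\hat{c}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Decode}{\textnormal{\textsf{Decode}}}
\newcommand{\Split}{\textnormal{\textsf{Split}}}

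\title{A Subexponential EPTAS for Budgeted Matroid Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{budgeted matroid independent set} problem, the elements of a matroid have costs and profits, and we seek a most profitable independent set whose cost is within a given budget. The fastest known approximation scheme for this problem runs in time $2^{O(\eps^{-1}\log(1/\eps))}$ times a polynomial in the input size.

We give a deterministic $(1-\eps)$-approximation with running time $2^{\tO(\eps^{-2/3})}$ times a polynomial. It needs only a membership oracle, allows arbitrary costs, and never exceeds the budget. A known construction shows that $2^{\Omega(\eps^{-1/2})}$ queries are necessary; we do not close the remaining gap. The proof shows that some almost optimal solution can be reconstructed from $\tO(\eps^{-2/3})$ bits. The main idea is that a basis with no short improving cycle of exchanges is determined by a tournament on the elements, and that a small family of tournaments suffices for all such bases.
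\end{abstract}

\section{Introduction}

We study the \emph{budgeted matroid independent set (BMI)} problem. An instance $\ck=(E,\cI,c,p,\beta)$ consists of a matroid $(E,\cI)$, accessed through a membership oracle, a budget $\beta>0$, rational costs $c:E\to[0,\beta]$, and non-negative rational profits $p$. A \emph{solution} is a set $S\in\cI$ with $c(S)\le\beta$. We write $\OPT(\ck)$ for the largest profit of a solution and $|\ck|$ for the encoding length of the instance.

The problem contains knapsack, so the natural goal is an \emph{approximation scheme}: an algorithm that, given $\eps>0$, finds a solution of profit at least $(1-\eps)\OPT(\ck)$. A scheme is a PTAS if its running time is polynomial for each fixed $\eps$. It is an EPTAS if the time is $f(1/\eps)\cdot\poly(|\ck|)$, and an FPTAS if moreover $f$ is a polynomial.

FPTASs exist for knapsack and multiple-choice knapsack~\cite{La79}, for uniform matroids~\cite{CKPP00}, and for laminar matroids~\cite{DKS23c}. For general matroids, PTASs follow from work on more general budgeted problems~\cite{GZ10,BBGS11,CVZ11}. Doron-Arad, Kulik and Shachnai~\cite{DKS23} used representative sets to obtain the first EPTAS for BMI, with $f=2^{O(\eps^{-2}\log(1/\eps))}$. They later extended this method to matchings and matroid intersection~\cite{DKS23b}, and proved that BMI has no FPTAS~\cite{DKS24}. What remains is to determine how fast $f$ must grow.

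The best bound we know of is $f=(1/\eps)^{O(1/\eps)}$, due to Doron-Arad, Shachnai and Shmerler~\cite{DSS26}. Their scheme generalizes that of Hassin and Levin~\cite{HL04} for constrained spanning trees. It groups the elements by profit, guesses how many are taken from each group, and solves a Lagrangian relaxation by matroid intersection. The groups must be narrow enough that changing one element in \emph{every} group is harmless, and the number of guesses is then exponential in $1/\eps$. Related work proves proximity theorems for bases with an exact weight~\cite{ERW24} or with forbidden group labels~\cite{LOX26}. Those bounds depend on the range of the weights or on the number of forbidden labels.

Our main result is a scheme whose running time is subexponential in $1/\eps$. Throughout, $\tO$ hides factors polynomial in $\log(1/\eps)$, which we do not try to optimize.

\begin{theorem}\label{thm:main}
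There is a deterministic algorithm that, given a \textnormal{BMI} instance $\ck$ and $0<\eps<\frac12$, returns a solution of profit at least $(1-\eps)\OPT(\ck)$ in time $2^{\tO(\eps^{-2/3})}\cdot\poly(|\ck|)$.
\end{theorem}

The matroids of~\cite{DKS24} show that every scheme needs $2^{\Omega(\eps^{-1/2})}$ queries on instances with $O(\eps^{-1/2})$ elements (see Appendix~\ref{app:lower}). Thus the optimal exponent of $1/\eps$ lies between $1/2$ and $2/3$.

\medskip\noindent{\bf Main Technique.}
We use only $m=\tO(\eps^{-2/3})$ profit classes, and view each exchange of a basis as an arc between two classes. A long cycle of exchanges may change the profit a lot, but a short cycle changes it very little. Suppose that no short cycle improves a basis $B$ for some linear objective. Any $2m$ arcs contain a short undirected cycle, and one of its two directions is forbidden. Hence the possible sets of exchanges form a partial concept class of VC dimension $O(m)$. By an argument of Alon, Hanneke, Holzman and Moran~\cite{AHHM21}, the exchanges of $B$ extend to one of $2^{\tO(m)}$ tournaments on the elements. The tournament determines $B$: an element is in $B$ exactly when its predecessors do not span it.

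An almost optimal basis need not be locally optimal in this sense. To obtain one that is, on enough of its elements, we penalize loss of profit and perturb the costs to break near-ties. The perturbation plays the role of the isolation lemma~\cite{MVV87}, but is deterministic. It must be paid for by unused budget, and it works only if no basis of nearly the same profit is cheaper by much more than this unused budget. Since costs can span many orders of magnitude, such a situation need not exist in the given matroid. We create it by a binary search on the scale of the costs. Each step either frees more budget, or uses ball growing~\cite{LR99,Se95,AP90} to pass to a direct sum of minors in which large savings are impossible.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} contains notation and three general lemmas. Section~\ref{sec:alg} gives the scheme and proves Theorem~\ref{thm:main} from the guarantees of two subroutines, $\Decode$ and $\Split$. These are analyzed in Sections~\ref{sec:decode} and~\ref{sec:split}. Section~\ref{sec:discussion} discusses the remaining gap. The appendices contain a preprocessing step and the lower bound.

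\section{Preliminaries}\label{sec:prelim}

We abbreviate $A\cup\{e\}$ by $A+e$ and $A\setminus\{e\}$ by $A-e$, and write $f(A)=\sum_{e\in A}f(e)$. Logarithms are to base~$2$.

\subsection{Matroids}

We write $\cm|X$ for restriction, $\cm/X$ for contraction and $\cl$ for closure; see~\cite{Sch03}. An \emph{exchange} of a basis $B$ is a pair $(e,f)$ with $e\in B$ and $f\notin B$ such that $B-e+f$ is a basis. A set $X\subseteq B$ spans an element $f\notin B$ if and only if $e\in X$ for every exchange $(e,f)$. To \emph{fix} a set $K$ according to $B$ is to contract $K\cap B$ and delete $K\setminus B$. The exchanges of $B\setminus K$ in this minor are the exchanges of $B$ that avoid $K$.

\begin{lemma}\label{lem:minor}
Let $B$ be a basis of $\cm$, and let $P,Q$ be disjoint sets. Suppose that every exchange $(e,f)$ with $f\in P$ has $e\in P\cup Q$, and that no exchange $(e,f)$ has $e\in P$ and $f\in Q$. Then $(\cm/Q)|P=(\cm/(B\setminus P))|P$.
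\end{lemma}
\begin{proof}
The second assumption gives $\cl(B\cap Q)\subseteq\cl(Q)\subseteq\cl(B\setminus P)$. Let $r$ be the rank function and let $Z\subseteq P$. By submodularity, neither $r(Z\cup X)-r(X)$ nor $r(P\cup X)-r(Z\cup X)$ increases as $\cl(X)$ grows. Their sum is $|B\cap P|$ for $X=B\setminus P$. By the first assumption, the sum is also $|B\cap P|$ for $X=B\cap Q$. Hence $r(Z\cup X)-r(X)$ is the same for $X=Q$ and $X=B\setminus P$.
\end{proof}

\subsection{Orientations}

Consider a multigraph, possibly with loops, with $\nu$ nodes and at most $\mu$ edges, where $\mu\ge2$. Each edge can be oriented as one of two opposite arcs $a,\bar a$, which have opposite rational \emph{values}. Fix an integer $h\ge2\log\nu+2$. A set of arcs is \emph{consistent} if each of its non-empty closed walks with at most $h$ arcs has positive total value. The next lemma applies the disambiguation argument of~\cite{AHHM21}.

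\begin{lemma}\label{lem:orient}
There is an algorithm that maps a string of $O(\nu\log^2\mu)$ bits to an orientation of all edges, in time $\mu^{O(\nu)}$ times a polynomial in the input size. Every consistent set $\cA$ is contained in the orientation obtained from some string.
\end{lemma}
\begin{proof}
For a set $\cR$ of arcs, say that an edge set $Z$ is \emph{shattered} if $\cR\cup O$ is consistent for every orientation $O$ of $Z$. Let $s(\cR)$ be the number of shattered sets. Any $2\nu$ edges contain a cycle with at most $h$ edges: unless there is a loop, deleting nodes of degree at most two leaves a subgraph of minimum degree three, and the Moore bound applies. One direction of this cycle has non-positive value. So shattered sets have fewer than $2\nu$ edges, and $s(\cR)\le(\mu+1)^{2\nu}$ can be computed by enumeration.

A set shattered for $\cR+a$ avoids the edge of $a$, since $\{a,\bar a\}$ is inconsistent, and it is shattered for $\cR$. If it is also shattered for $\cR+\bar a$, then it remains shattered for $\cR$ after adding this edge. Therefore
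\[
s(\cR+a)+s(\cR+\bar a)\le s(\cR).
\]
Let $T_\cR$ orient each edge as the arc $a$ with the larger value of $s(\cR+a)$, breaking ties by a fixed rule. Start with $\cR=\emptyset$. While some arc of $\cA$ is not in $T_\cR$, add it to $\cR$. Each addition at least halves $s(\cR)$, and $s(\cR)\ge1$ because $\cR\subseteq\cA$ is consistent. So the process stops with $|\cR|\le2\nu\log(\mu+1)$ and $\cA\subseteq T_\cR$. The string lists $\cR$.
\end{proof}

\subsection{Ball growing}

We use the standard ball growing argument~\cite{LR99,Se95,AP90} in the following form.

\begin{lemma}\label{lem:ball}
Let $V$ be a finite set. Let $d:V\times V\to\mathbb{Z}_{\ge0}\cup\{\infty\}$ vanish on the diagonal and satisfy the triangle inequality; $d$ need not be symmetric. Let $\omega:V\to[1,\infty)$ and $\Omega=\omega(V)$. Let $\ell,s,t$ be positive integers with $\Omega\le2^\ell$ and $t\ge2\ell$. Then there is a binary tree of subsets of $V$, with root $V$, such that the following hold.
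\begin{enumerate}
\item Each internal node $X$ has a function $z:X\to\{0,\dots,s\}$ with $z(v)\le z(u)+d(u,v)$ for all $u,v\in X$. Its children are $X_0=\{z<s\}$ and $X_1=\{z>0\}$. We call $X_0\cap X_1$ its \emph{shell}.
\item If $u,v$ lie in a common leaf, then $d(u,v)\le2st\ell$.
\item Summed over the internal nodes, the lighter children weigh at most $2\ell\Omega$, and the shells weigh at most $2\ell\Omega/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a node $X$ contains $u,v$ with $d(u,v)>2st\ell$. The subsets $\{d(u,\cdot)\le st\ell\}$ and $\{d(\cdot,v)\le st\ell\}$ of $X$ are disjoint, so one of them weighs at most $\omega(X)/2$. Let $\delta$ be the corresponding function, $d(u,\cdot)$ or $d(\cdot,v)$. Since $(1+1/t)^{t\ell}\ge\Omega$, there is $r\in\{0,s,\dots,(t\ell-1)s\}$ for which $a=\omega(\{\delta\le r\})$ and $b=\omega(\{\delta<r+s\})$ satisfy $b\le(1+1/t)a$. Put $z_0=\min\{s,\max\{0,\delta-r\}\}$. Take $z=z_0$ in the first case and $z=s-z_0$ in the second. Both children are non-empty proper subsets of $X$, and we recurse on them.

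The children weigh $b\le\omega(X)/2$ and $\omega(X)-a$, and the shell weighs $b-a\le b/t$. The sum of $\omega(Y)\log\omega(Y)$ over the current leaves $Y$ thus drops by at least $b-(b-a)\ell\ge b/2$. It starts at most at $\ell\Omega$ and stays non-negative, which gives the third property.
\end{proof}

A point that lies in no shell belongs to exactly one leaf. If a set of such points is not contained in one leaf, then some node contains the whole set, and its function $z$ takes exactly the values $0$ and $s$ on the set.

\section{The Algorithm}\label{sec:alg}

Let $N=\lceil14/\eps\rceil$, let $L$ be the least power of two with $L\ge N^{1/3}$, and let $n=N^{a}$ for a sufficiently large absolute constant $a$. We first reduce to instances whose size depends only on $\eps$.

\begin{definition}\label{def:compact}
A \emph{compact instance} consists of a matroid $\cm_0$ on at most $n$ elements, a set $G$ of \emph{small} elements, and costs and profits with the following properties.
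\begin{enumerate}
\item Profits are multiples of $1/n$. They lie in $[0,1]$ on $G$ and in $[1,L]$ outside $G$.
\item Costs are non-negative rationals of bit-length at most $n$, and are at most $1$ on $G$.
\end{enumerate}
The \emph{length} $\lambda(e)$ of an element is the least power of two that is at least $\max\{1,p(e)\}$.
\end{definition}

We will work with various matroids $\cm$ on subsets of these elements. An element of $\cm$ is \emph{marked} in a basis $B$ if it belongs to $B\sd G$. A basis is \emph{light} if its marked elements have total length at most $3N$.

\begin{lemma}\label{lem:reduce}
In time $2^{\tO(N^{2/3})}\cdot\poly(|\ck|)$ one can list compact instances, whose matroids are truncated minors of $(E,\cI)$, each together with a set $C\subseteq E$. One of them has a light basis $B$ with the following property. For every basis $Y$ that satisfies $c(Y)\le c(B)+1$ and $p(Y)\ge p(B)-1$ in the compact instance, $Y\cup C$ is a solution of $\ck$ of profit at least $(1-\eps)\OPT(\ck)$.
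\end{lemma}

The proof is in Appendix~\ref{app:reduce}. From now on we fix a compact instance, and $c,p$ denote its costs and profits. Let $\ell=1000\lceil\log n\rceil$, and set
\begin{equation}\label{eq:params}
w=\ell^{-3},\qquad \Lambda=L^2\ell^{11},\qquad \rho=w/\Lambda.
\end{equation}
Two elements are in the same \emph{class} if both or neither are small, they have the same length $\lambda$, and they have the same value of $\lfloor p(e)/(\rho\lambda)\rfloor$. The class of $e$ is denoted by $[e]$. The number $m$ of classes is at most $n$, and $m=O(\ell/\rho)=\tO(N^{2/3})$. Two sets are \emph{similar} if they have the same number of elements in each class. Similar bases have the same number of marked elements in each class, so a basis similar to a light one is light.

The \emph{exchange digraph} of a basis $B$ has the classes as nodes, and an arc from $[e]$ to $[f]$ for each exchange $(e,f)$. For a walk $W$ in this digraph and a function $g$ on the elements, we write
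\[
\lambda(W)=\sum_{(e,f)\in W}\lambda(e),\qquad g(W)=\sum_{(e,f)\in W}\bigl(g(f)-g(e)\bigr).
\]
The exchanges of a closed walk cannot always be performed together, but they can be performed on average.

\begin{lemma}\label{lem:walk}
Let $W$ be a closed walk with $t\ge1$ arcs in the exchange digraph of $B$. There is a random basis $X$, similar to $B$, with the following properties.
\begin{enumerate}
\item $X\sd B$ contains only elements that occur in $W$, and $|p(X)-p(B)|\le\rho\lambda(W)$.
\item Each element that occurs in $W$ lies in $X\sd B$ with probability at least $1/t$.
\item $\mathbb{E}[g(X)-g(B)]=g(W)/t$ for every function $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be the average of the indicator vectors of $B-e+f$ over the arcs $(e,f)$ of $W$. Since $W$ is closed, $x$ has the same sum as $B$ on each class. So $x$ lies in the base polytopes of both $\cm$ and the partition matroid whose bases are the sets similar to $B$. By Edmonds' theorem on the matroid intersection polytope~\cite[Chapter~41]{Sch03}, $x$ is the expectation of a random common basis $X$. The elements of $B\setminus X$ can be paired with those of $X\setminus B$ within classes, so $|p(X)-p(B)|\le\rho\lambda(B\setminus X)\le\rho\lambda(W)$. The remaining statements follow from the coordinates of $x$.
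\end{proof}

\begin{definition}\label{def:stable}
A basis $B$ of $\cm$ is \emph{$\sigma$-stable} if every basis $Y$ similar to $B$ with $p(Y)\ge p(B)-w$ satisfies $c(Y)\ge c(B)-\sigma$.
\end{definition}

Our subroutines are deterministic and read \emph{advice}, that is, a string of $\tO(N^{2/3})$ bits. Each runs in time $2^{\tO(N^{2/3})}$, given a membership oracle for $\cm$. They are not given $B$; the lemmas say that suitable advice exists. In both lemmas $\sigma=2^j$ for an integer $j$ with $|j|\le2n+\ell$.

\begin{lemma}\label{lem:decode}
Let $B$ be a light $\sigma$-stable basis of $\cm$. For some advice, $\Decode(\cm,\sigma)$ returns a basis $Y$ similar to $B$ with $p(Y)\ge p(B)-w$ and $c(Y)\le c(B)+\sigma$.
\end{lemma}

So it suffices to find a $\sigma$-stable basis that leaves $\sigma$ units of the budget unused. The second subroutine turns stability, which concerns only bases of nearly the same profit, into a bound for all similar bases.

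\begin{lemma}\label{lem:split}
Let $\sigma>1$, and let $B$ be a light $\sigma$-stable basis of $\cm$ with $k$ marked elements. For some advice, $\Split(\cm,\sigma)$ returns a partition of the elements of $\cm$ into sets $K,I,A$, the set $B\cap K$, and a direct sum $\cm'$ of minors of $\cm$ with ground set $A$, such that the following hold.
\begin{enumerate}
\item $B\cap A$ is a basis of $\cm'$, and $Y\cup(B\setminus A)$ is a basis of $\cm$ for every basis $Y$ of $\cm'$.
\item Every basis $Y$ of $\cm'$ similar to $B\cap A$ satisfies $c(Y)\ge c(B\cap A)-14Ln\sigma$.
\item $I$ contains at most $k/(2\ell)$ marked elements.
\end{enumerate}
\end{lemma}

We think of $K$ as \emph{known}, $I$ as \emph{idle} and $A$ as \emph{active}. Algorithm~\ref{alg:solve} runs in phases. A phase calls $\Split$ several times, decodes the elements that remain active, and leaves the idle elements to the next phase.

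\begin{algorithm}[h]
\caption{$\textsf{Solve}(\cm_0,G,c,p)$, with advice}\label{alg:solve}
Initialize $Y\leftarrow\emptyset$, and let $U$ be the ground set of $\cm_0$.

\For{$\ell$ \textnormal{phases}}{
Set $\cm\leftarrow(\cm_0/Y)|U$ and $U\leftarrow\emptyset$.

\While{\textnormal{the advice says so, at most $\ell$ times}}{
Read $\sigma$ from the advice and call $\Split(\cm,\sigma)$.

Add the returned subset of $K$ to $Y$, add $I$ to $U$, and set $\cm\leftarrow\cm'$.
}
Read $\sigma$ from the advice and add $\Decode(\cm,\sigma)$ to $Y$.
}
Return $Y\cup(G\cap U)$.
\end{algorithm}

\begin{lemma}\label{lem:solve}
Let $B^*$ be a light basis of $\cm_0$. For some advice, Algorithm~\ref{alg:solve} returns a basis of cost at most $c(B^*)+1$ and profit at least $p(B^*)-1$.
\end{lemma}
\begin{proof}
The analysis maintains a basis $B$ of $\cm_0$ that is similar to $B^*$; initially $B=B^*$. Let $A$ be the ground set of the current matroid $\cm$. We keep the following invariant: $Y=B\setminus(A\cup U)$, the set $B\cap A$ is a basis of $\cm$, and replacing it in $B$ by any basis of $\cm$ gives a basis of $\cm_0$. A \emph{candidate} is a basis of $\cm$ similar to $B\cap A$. A \emph{move} replaces $B\cap A$ by a candidate whose profit is at least $p(B\cap A)-w$. Moves preserve the invariant, and so do calls to $\Split$, by Lemma~\ref{lem:split}(1).

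At the start of a phase, set $\mathit{lo}=-\lceil\log\ell\rceil$, $\mathit{hi}=2n$ and $\beta'=c(B)+2^{\mathit{lo}}$. The \emph{slack} of a candidate $X$ is $\beta'-c(X)-c(B\setminus A)$. We maintain that $B\cap A$ has slack at least $2^{\mathit{lo}}$, and that every candidate has slack at most $2^{\mathit{hi}}$.

While $\mathit{hi}-\mathit{lo}>4\ell$, let $\sigma=2^{\lfloor(\mathit{lo}+\mathit{hi})/2\rfloor}$, and note that $\sigma>1$. There are two cases.
\begin{itemize}
\item Some move, possibly the trivial one, reaches slack at least $\sigma$. Make this move and set $\mathit{lo}=\log\sigma$.
\item Otherwise, $B\cap A$ is $\sigma$-stable and has slack less than $\sigma$. Call $\Split(\cm,\sigma)$ with the advice of Lemma~\ref{lem:split}. Every candidate now has slack at most $(1+14Ln)\sigma\le2^\ell\sigma$. Set $\mathit{hi}=\log\sigma+\ell$.
\end{itemize}
Each step multiplies $\mathit{hi}-\mathit{lo}$ by at most $0.8$, so there are at most $\ell$ steps.

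Next, as long as $B\cap A$ is not $2^{\mathit{lo}}$-stable, make a move that lowers the cost by more than $2^{\mathit{lo}}$, and increase $\mathit{lo}$ by one. This happens at most $4\ell$ times. Finally, call $\Decode(\cm,2^{\mathit{lo}})$. By Lemma~\ref{lem:decode}, its output is a move that leaves non-negative slack.

Thus a phase raises $c(B)$ by at most $1/\ell$ and lowers $p(B)$ by at most $(5\ell+1)w\le1/\ell$. By Lemma~\ref{lem:split}(3), a phase at least halves the number of marked elements in $U$. After $\ell$ phases there are none, so $B\cap U=G\cap U$ and the algorithm returns $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:solve} makes $O(\ell^2)$ subroutine calls, so its total advice has length $\tO(N^{2/3})$. Within a phase, the matroids are nested to depth at most $\ell$. A query to $\cm$ can therefore be answered with $n^{O(\ell)}$ queries to $\cm_0$. Hence a run with correct advice takes time $2^{\tO(N^{2/3})}\cdot\poly(|\ck|)$.

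Run the algorithm on every instance of Lemma~\ref{lem:reduce} with every advice string, stopping runs that exceed this time bound. Add the corresponding set $C$ to each output, and return the most profitable of the resulting sets that is a solution of $\ck$. By Lemmas~\ref{lem:reduce} and~\ref{lem:solve}, its profit is at least $(1-\eps)\OPT(\ck)$.
\end{proof}

\section{Correctness of \textsf{Decode}}\label{sec:decode}

In this section we describe $\Decode$ and prove Lemma~\ref{lem:decode}. Define a penalty for lost profit, and the penalized cost, by
\[
\phi(x)=\frac{8\sigma}{w^2}\,\max\{p(B)-x,0\}^2,\qquad \Psi(Y)=c(Y)+\phi(p(Y)).
\]
The subroutine works in rounds and keeps a set $U$ of \emph{undecided} elements, initially all elements of $\cm$. After $j$ rounds there will be a basis $Y_j$ similar to $B$ with
\begin{equation}\label{eq:inv}
p(Y_j)\ge p(B)-w,\qquad \Psi(Y_j)\le c(B)+j\sigma/\ell^2,
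\end{equation}
such that the subroutine knows $Y_j\setminus U$. We start with $Y_0=B$.

Let $\bar\lambda$ be the largest length in $U$, and let $F=\{e\in U:\lambda(e)=\bar\lambda\}$. Each round decides at least half of $F$. Hence $U$ is empty after at most $(\log L+1)(\log n+1)\le\ell^2$ rounds, and the lemma follows from~\eqref{eq:inv}. It remains to describe round $j+1$.

Fix a prime $q$ with $4\ell^2L^2\le q\le8\ell^2L^2$. If $|F|\le q$, the advice lists $Y_j\cap F$ and we set $Y_{j+1}=Y_j$. Assume from now on that $|F|>q$.

\medskip\noindent{\bf The perturbation.}
We use the Reed--Solomon set system of Kautz and Singleton~\cite{KS64}. Number the elements of $F$ from $0$ to $|F|-1$. Identify each with the polynomial over $\mathbb{F}_q$ whose coefficients are the base-$q$ digits of its number. Evaluation at each of $4\ell^2$ fixed points gives a partition of $F$ into $q$ \emph{parts}. Each part has at most $\lceil|F|/q\rceil\le2|F|/q$ elements. Two distinct elements share a part in fewer than $\ell$ of the partitions.

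A basis $X$ similar to $B$ has at most $k=3N/\bar\lambda$ marked elements in $F$. Let $x_Z(X)$ be the number of those in the part $Z$. Put $b=\lceil8k/q\rceil$. Let $\varphi$ be the convex function that equals $x^2$ for $x\le b+1$ and continues along its tangent for $x\ge b+1$. Define
\[
\Phi(X)=\sum_Z\varphi(x_Z(X)),\qquad \kappa_0=8\sigma\,(\ell\bar\lambda/\Lambda)^2,\qquad \kappa=2\ell\kappa_0,
\]
where the sum runs over the parts of all the partitions. Since $0\le\varphi(x)\le2(b+1)x$ for $x\ge0$, and $N\le L^3$,
\begin{equation}\label{eq:small}
0\le\kappa\Phi(X)\le\kappa\cdot8\ell^2k\Bigl(\frac{8k}{q}+2\Bigr)
=\frac{128\,\ell^5\sigma}{\Lambda^2}\Bigl(\frac{72N^2}{q}+6N\bar\lambda\Bigr)
\le\frac{10^4\,\ell^5L^4\sigma}{\Lambda^2}\le\frac{\sigma}{\ell^2}.
\end{equation}

Let $\cW$ be the family of bases that are similar to $B$, agree with $Y_j$ outside $U$, and have profit at least $p(B)-w$. Let $Y=Y_{j+1}$ minimize $\Psi-\kappa\Phi$ over $\cW$. By~\eqref{eq:small}, $Y$ satisfies~\eqref{eq:inv} for $j+1$. In particular $\Psi(Y)\le c(B)+\sigma$. Stability gives $c(Y)\ge c(B)-\sigma$, so $\phi(p(Y))\le2\sigma$. Hence
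\begin{equation}\label{eq:interior}
p(Y)\ge p(B)-w/2.
\end{equation}

A part $Z$ is \emph{heavy} if $x_Z(Y)>b$. Each partition has at most $k/b\le q/8$ heavy parts, and they cover at most $|F|/4$ elements. An element of $F$ is \emph{good} if its part is heavy in fewer than half of the partitions. By averaging, at least half of $F$ is good. We will decide all the good elements.

\medskip\noindent{\bf Linearization.}
The advice gives $p(B)-p(Y)$ and all the numbers $x_Z(Y)$, using $O(q\ell^3)$ bits. From these the subroutine computes the good elements and the function
\[
g(e)=c(e)+\phi'(p(Y))\,p(e)-\kappa\,\xi(e)\sum_{Z\ni e}\varphi'(x_Z(Y)),
\]
where $\xi(e)=-1$ for $e\in G$ and $\xi(e)=1$ otherwise. Thus $g(X)-g(Y)$ is the first-order estimate of the change in $\Psi-\kappa\Phi$. Let $\cm_U$ be obtained from $\cm$ by fixing all decided elements according to $Y$.

\begin{claim}\label{clm:positive}
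Let $W$ be a closed walk with at most $\ell$ arcs in the exchange digraph of $Y\cap U$ in $\cm_U$. If a good element occurs in $W$, then $g(W)>0$.
\end{claim}
\begin{proof}
Let $X$ be the random basis of Lemma~\ref{lem:walk}, extended by $Y\setminus U$. Then $|X\sd Y|\le2\ell$ and $|p(X)-p(Y)|\le\rho\ell\bar\lambda\le w/2$. By~\eqref{eq:interior}, $X\in\cW$. The value $\phi(p(X))$ exceeds its first-order estimate by at most $8\sigma(\rho\ell\bar\lambda/w)^2=\kappa_0$. By convexity, each $\varphi(x_Z(X))$ is at least its first-order estimate. So the minimality of $Y$ gives $g(X)-g(Y)\ge-\kappa_0$.

Now suppose that $X\sd Y$ contains a good element $e$. Its part is not heavy in more than $2\ell^2$ partitions. It shares a part with another element of $X\sd Y$ in fewer than $2\ell^2$ partitions. So some part $Z$ that is not heavy meets $X\sd Y$ only in $e$. Then $x_Z$ changes by exactly one within the quadratic range of $\varphi$, and $\varphi(x_Z(X))$ exceeds its first-order estimate by one. In this case $g(X)-g(Y)\ge\kappa-\kappa_0$.

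This case has probability at least $1/\ell$. Hence $\mathbb{E}[g(X)-g(Y)]\ge\kappa/\ell-\kappa_0>0$, and so $g(W)>0$.
\end{proof}

\noindent{\bf Reconstruction.}
Form a multigraph on the classes with one edge for each pair of distinct elements $e,f\in U$. The arc $(e,f)$ goes from $[e]$ to $[f]$ and has value $g(f)-g(e)$. By Claim~\ref{clm:positive}, the exchanges in $\cm_U$ that contain a good element form a consistent set for $h=\ell$. By Lemma~\ref{lem:orient}, $O(m\ell^2)$ bits of advice yield an orientation $T$ that contains all of them.

\begin{claim}
A good element $e$ belongs to $Y$ if and only if it is not spanned in $\cm_U$ by $\{f:(f,e)\in T\}$.
\end{claim}
\begin{proof}
Suppose that $e\in Y$ and $(f,e)\in T$. Then $(e,f)\notin T$, so $(e,f)$ is not an exchange. Hence $f$ is spanned by $(Y\cap U)-e$, and this set does not span $e$. Suppose instead that $e\notin Y$. Then every exchange $(f,e)$ is in $T$, and the first elements of these exchanges span $e$.
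\end{proof}

The subroutine applies this test to the good elements and removes them from $U$. The round uses $\tO(N^{2/3})$ bits of advice and time $2^{\tO(N^{2/3})}$. This proves Lemma~\ref{lem:decode}.\qed

\section{Correctness of \textsf{Split}}\label{sec:split}

In this section we describe $\Split$ and prove Lemma~\ref{lem:split}. Stability rules out short cycles that save much cost, but long ones may exist. We group most classes into well-separated regions. Each region has a potential that controls cycles of every length. We then divide the regions into pieces on which the costs, adjusted by the potential, are almost constant. Finally, we fix a few pieces so that the bases of the others can be chosen independently. Whenever we put elements in $K$, the advice lists the marked ones among them, which determines $B\cap K$.

If $k=0$, put all elements in $K$. Otherwise let $k_i$ be the number of marked elements in class $i$, and let $\lambda_i$ be the length of its elements, so that $\sum_ik_i\lambda_i\le3N$. Set
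\[
\hc=\lfloor c/\sigma\rfloor,\qquad \Theta=13L,\qquad D=L\ell^3,\qquad H=L^2\ell^6.
\]
Since $\sigma>1$, small elements have $\hc=0$. Unless stated otherwise, walks are in the exchange digraph of $B$ in $\cm$.

Let $W$ be a closed walk with $t$ arcs and $\lambda(W)\le\Lambda$. Lemma~\ref{lem:walk} and stability give $c(W)\ge-t\sigma$, since $\rho\Lambda=w$. Rounding loses at most one per arc, so
\begin{equation}\label{eq:nonneg}
\hc(W)\ge-2\lambda(W)\qquad\text{for every closed walk $W$ with }\lambda(W)\le\Lambda.
\end{equation}

\subsection{Regions and potentials}

A closed walk $W$ is \emph{cheap} if $\lambda(W)\le H$ and $\hc(W)\le H$. Form an undirected graph in which two classes are adjacent if they lie on a common cheap closed walk. Apply Lemma~\ref{lem:ball} to the distances in this graph, with weights $1+mk_i$, $s=5$ and $t=8\ell^2$. The total weight is at most $2mk$, so the classes that lie in shells contain at most $k/(2\ell)$ marked elements.

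Group the other classes by their leaves, and call these groups \emph{cores}. Distinct cores are at distance at least $5$. The \emph{region} of a core consists of the classes at distance at most $2$ from it. Regions are disjoint, and any two classes in a region are at distance at most $80\ell^3+4\le\ell^4$. The advice lists the cores and the regions.

\begin{claim}\label{clm:potential}
Every cycle $W$ whose classes lie in one region satisfies $\hc(W)\ge-12\lambda(W)$.
\end{claim}
\begin{proof}
By~\eqref{eq:nonneg} we may assume $\lambda(W)>\Lambda$. Fix a class $i_0$ of the region. Joining cheap closed walks, we find for each class $i$ of the region a closed walk through $i_0$ and $i$ on which both $\lambda$ and $\hc$ are at most $\ell^4H\le\Lambda/4$. Split it into a walk from $i_0$ to $i$ and a walk back.

Cut $W$ into $t\le5\lambda(W)/\Lambda$ paths of length at most $\Lambda/2$. Close each path through $i_0$ using the walks just chosen. This gives $t$ closed walks of length at most $\Lambda$. Summing~\eqref{eq:nonneg} over them gives $\hc(W)+t\Lambda/4\ge-2t\Lambda$, and the claim follows.
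\end{proof}

By Claim~\ref{clm:potential}, shortest paths from an auxiliary source give an integer potential $\psi$ on the classes of each region. It satisfies
\[
\psi([f])\le\psi([e])+\hc(f)-\hc(e)+12\lambda(e)
\]
for every exchange $(e,f)$ inside the region. The advice lists the exchanges of the shortest-path forests, using $O(m\ell)$ bits, and these determine $\psi$.

Define the \emph{height} of an element by $u(e)=\hc(e)-\psi([e])$. Give each exchange $(e,f)$ inside a region the weight $u(f)-u(e)+13\lambda(e)$, which is at least $\lambda(e)$. Let $d$ be the resulting directed distance between the classes of the region. For every such exchange,
\begin{equation}\label{eq:height}
0\le d([e],[f])\le u(f)-u(e)+13\lambda(e).
\end{equation}

\subsection{Pieces}

Write $u(e)=v(e)+o(e)$, where the \emph{level} $v(e)$ is a multiple of $\Theta$ and $0\le o(e)<\Theta$. Put in $K$ every element of a region with $o(e)<13\lambda(e)$. We may add a constant to $\psi$. For a uniformly random constant in $\{0,\dots,\Theta-1\}$, the element $e$ is put in $K$ with probability $\lambda(e)/L$. So the advice can give a constant for which at most $3N/L$ marked elements are put in $K$.

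In each region, apply Lemma~\ref{lem:ball} to $d$, with weights $L+k_i\lambda_i$, $s=3\Theta$ and $t=2\ell$. Any two classes in a leaf are at distance at most $156L\ell^2\le D$. We route the remaining elements of the region down this tree. Each internal node $X$ has a threshold $\theta\in\{\Theta+1,\dots,2\Theta\}$. For an element $e$ that reaches $X$, let $y(e)=z([e])-o(e)$. Then $e$ is
\[
\text{sent to $X_1$ if }y(e)\ge\theta,\qquad
\text{sent to $X_0$ if }y(e)<\theta-13\lambda(e),\qquad
\text{put in $K$ otherwise.}
\]
If $y(e)>0$ then $z([e])>0$, and if $y(e)<2\Theta$ then $z([e])<3\Theta$. So an element is always sent to a child that contains its class, and it is put in $K$ only if its class is in the shell. For a uniformly random $\theta$, the latter happens with probability at most $\lambda(e)/L$.

The total weight of all regions is at most $Lm+3N$. Choosing the thresholds from the root down, we can therefore ensure by Lemma~\ref{lem:ball}(3) that at most $m+3N/L$ further marked elements are put in $K$. For each internal node, the advice gives $\theta$, says which child is lighter, and lists the classes of that child with their $z$-values. This determines $z$ on the whole node. Every class weighs at least $L$, so these lists have $O(\ell(m+N/L))=\tO(N^{2/3})$ entries in total. The same bound holds for the number of leaves.

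A \emph{piece} $P$ is a maximal non-empty set of elements that reach the same leaf and have the same level, denoted by $v(P)$. Order the pieces of a region by increasing level. Within a level, order them along the tree, with the descendants of $X_1$ before those of $X_0$.

\begin{claim}\label{clm:order}
Let $(e,f)$ be an exchange whose elements lie in pieces of the same region. Then the piece of $f$ is equal to or later than the piece of $e$.
\end{claim}
\begin{proof}
Since $o(e)\ge13\lambda(e)$, inequality~\eqref{eq:height} gives $v(f)\ge v(e)$. Suppose that the levels are equal and that both elements reach a node $X$. By~\eqref{eq:height},
\[
y(f)\le z([e])+d([e],[f])-o(f)\le y(e)+13\lambda(e).
\]
So if $e$ is sent to $X_0$, then $y(f)<\theta$, and $f$ is not sent to $X_1$.
\end{proof}

Let $f\in P'$ and $e\in P$, where the pieces $P'$ and $P$ have the same leaf. A shortest path for $d$ is a walk $W$ from $[f]$ to $[e]$ with $\lambda(W)\le D$ and $\hc(W)\le D+\psi([e])-\psi([f])$. We call it a \emph{link}. It satisfies
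\begin{equation}\label{eq:link}
\hc(f)+\hc(W)-\hc(e)\le u(f)-u(e)+D\le v(P')-v(P)+\Theta+D.
\end{equation}

A piece is \emph{active} if its leaf contains a class of the core. Let $I$ consist of all elements that are neither in $K$ nor in an active piece. No element of a core class is in $I$, which proves Lemma~\ref{lem:split}(3).

\begin{claim}\label{clm:stay}
A cheap closed walk that visits the class of an element of an active piece stays in the region of that piece.
\end{claim}
\begin{proof}
That class shares a leaf with a class of the core. The shortest paths between the two in both directions form a closed walk on which $\lambda$ and $\hc$ are at most $2D\le H$. So every class on the given walk is at distance at most two from the core.
\end{proof}

\subsection{The matroid of a piece}

For a piece $P$, let $\cm_P=(\cm/(B\setminus P))|P$. The subroutine does not know $B\setminus P$, but we show that it can still construct $\cm_P$ for every active piece.

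Form a bipartite multigraph with the leaves of the active pieces on one side and the classes on the other. For each active piece $P$ and each element $x\notin K$ outside the region of $P$, add an edge between the leaf of $P$ and $[x]$. Its arcs are $P\to x$, of value $\hc(x)-v(P)$, and $x\to P$, of the opposite value. Let $\cA$ contain $P\to x$ whenever $(e,x)$ is an exchange for some $e\in P$. Let it contain $x\to P$ whenever $(x,f)$ is an exchange for some $f\in P$.

\begin{claim}
$\cA$ is consistent for $h=\ell$.
\end{claim}
\begin{proof}
Consider a closed walk of at most $\ell$ arcs of $\cA$ whose value is non-positive. It enters each leaf by an arc $x'\to P'$ and leaves by an arc $P\to x$. Replace these two arcs by the corresponding exchanges $(x',f)$ and $(e,x)$, joined by a link from $[f]$ to $[e]$. The replacement has length at most $D+2L$. By~\eqref{eq:link}, its $\hc$-value exceeds the value of the two arcs by at most $\Theta+D$.

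We obtain a closed walk in the exchange digraph on which $\lambda$ and $\hc$ are at most $\ell(\Theta+D)\le H$. It visits the class of an element of an active piece and also a class outside the region of that piece. This contradicts Claim~\ref{clm:stay}.
\end{proof}

The multigraph has $\tO(N^{2/3})$ nodes; it also has at most $2n$ nodes and at most $n^2$ edges. By Lemma~\ref{lem:orient}, the advice can specify an orientation $T\supseteq\cA$. Let $Q(P)$ consist of the earlier pieces in the region of $P$, together with all $x$ for which $x\to P$ is in $T$. Fix $K$ according to $B$. In the resulting minor, $P$ and $Q(P)$ satisfy the assumptions of Lemma~\ref{lem:minor}. This follows from Claim~\ref{clm:order} for exchanges inside the region, and from $\cA\subseteq T$ for the others. So the subroutine obtains $\cm_P$ from this minor by contracting $Q(P)$ and restricting to $P$.

\subsection{Making the pieces independent}

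Define a digraph on the active pieces that meet $B$. It has an arc from $P$ to $P'\ne P$ if there is an exchange $(e,f)$ with $e\in P$ and $f\in P'$.

This digraph has at most $k+m$ nodes. Indeed, every element of $B\setminus G$ is marked. The small elements of a class all have $\hc=0$, so they have the same height and lie in at most one piece.

\begin{claim}\label{clm:girth}
Every cycle in this digraph has more than $16L\ell^2$ nodes.
\end{claim}
\begin{proof}
Consider a cycle with $t\le16L\ell^2$ nodes, and join its exchanges by links within each piece. By~\eqref{eq:link} with $P'=P$, the resulting closed walk has both $\lambda$ and $\hc$ at most $t(\Theta+D)\le H$. By Claim~\ref{clm:stay}, all pieces of the cycle lie in one region. This contradicts Claim~\ref{clm:order}.
\end{proof}

Apply Lemma~\ref{lem:ball} to the distances in this digraph, with $s=2$ and $t=2L\ell$. The weight of a piece is one plus the number of its marked elements. Move all pieces that lie in shells to $K$. Their total weight is at most $(2k+m)/L$, so the advice can name them and list their marked elements.

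The remaining digraph is acyclic. A cycle cannot meet two leaves, since $z$ cannot rise from $0$ to $2$ along an arc. Two distinct pieces in one leaf are at distance at most $8L\ell^2$ in both directions, which Claim~\ref{clm:girth} excludes.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $A$ be the union of the remaining active pieces, and let $\cm'$ be the direct sum of their matroids $\cm_P$. We have seen that these can be constructed within the claimed advice and time bounds, and we have proved~(3).

For~(1), note first that $B\cap P$ is a basis of $\cm_P$. Order the pieces as $P_1,P_2,\dots$ so that every exchange between two of them goes forward. This is possible by acyclicity, placing the pieces that miss $B$ last. Let $\cm_A=(\cm/(B\setminus A))|A$. By Lemma~\ref{lem:minor},
\[
\bigl(\cm_A/(P_1\cup\dots\cup P_{j-1})\bigr)\big|P_j=\cm_{P_j}\qquad\text{for every }j.
\]
A union of bases of these successive minors is a basis of $\cm_A$, which proves~(1).

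For~(2), let $Y$ be a basis of $\cm'$ similar to $B\cap A$. Since $\psi$ depends only on the class, $\hc(Y)-\hc(B\cap A)=u(Y)-u(B\cap A)$. The two sets have the same size in each piece, and heights within a piece differ by less than $\Theta$. So this difference is at least $-n\Theta$. Therefore $c(Y)-c(B\cap A)\ge-n(\Theta+1)\sigma\ge-14Ln\sigma$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that BMI admits an EPTAS whose running time is subexponential in $1/\eps$. The scheme replaces the enumeration of profitable elements, or of their rounded profits, by the enumeration of short descriptions of a solution.

The natural target is time $2^{\tO(\eps^{-1/2})}\cdot\poly(|\ck|)$, which would match the lower bound up to logarithmic factors in the exponent. We have neither proved nor refuted it. Our exponent $2/3$ arises in two separate places. Elements of profit above $L$ are guessed, which takes about $N/L$ bits, and there are about $\Lambda$ classes. In $\Decode$, inequality~\eqref{eq:small} needs $\Lambda\gtrsim\sqrt{NL}$, because the tie-breaking must outweigh the curvature of the penalty. In $\Split$, we need $\Lambda\gtrsim L^2$, because a cycle may pass through $L$ pieces, each with a link of length $L$. Either requirement alone limits the analysis to $N^{2/3}$, so a better exponent requires improving both.

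The profits and the independence constraint play a special role in Appendix~\ref{app:reduce}, where elements are dropped from the solution. It would be interesting to extend the bound to the basis and covering variants treated in~\cite{HL04,DSS26}.

\begin{thebibliography}{99}\small
\bibitem{AHHM21} N.~Alon, S.~Hanneke, R.~Holzman and S.~Moran. A theory of PAC learnability of partial concept classes. In \emph{FOCS}, 2021.
\bibitem{AP90} B.~Awerbuch and D.~Peleg. Sparse partitions. In \emph{FOCS}, 1990.
\bibitem{BBGS11} A.~Berger, V.~Bonifaci, F.~Grandoni and G.~Sch\"afer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. \emph{Math. Program.} 128, 2011.
\bibitem{CKPP00} A.~Caprara, H.~Kellerer, U.~Pferschy and D.~Pisinger. Approximation algorithms for knapsack problems with cardinality constraints. \emph{European J. Oper. Res.} 123, 2000.
\bibitem{CVZ11} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. In \emph{SODA}, 2011.
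\bibitem{DKS23} I.~Doron-Arad, A.~Kulik and H.~Shachnai. An EPTAS for budgeted matroid independent set. In \emph{SOSA}, 2023. arXiv:2209.04654.
\bibitem{DKS23b} I.~Doron-Arad, A.~Kulik and H.~Shachnai. An EPTAS for budgeted matching and budgeted matroid intersection via representative sets. In \emph{ICALP}, 2023. arXiv:2302.05681.
\bibitem{DKS23c} I.~Doron-Arad, A.~Kulik and H.~Shachnai. An FPTAS for budgeted laminar matroid independent set. arXiv:2304.13984, 2023.
\bibitem{DKS24} I.~Doron-Arad, A.~Kulik and H.~Shachnai. Lower bounds for matroid optimization problems with a linear constraint. In \emph{ICALP}, 2024. arXiv:2307.07773.
\bibitem{DSS26} I.~Doron-Arad, H.~Shachnai and G.~Shmerler. Tight approximation results for matroid optimization with a linear constraint. arXiv:2609.28708, 2026.
\bibitem{ERW24} F.~Eisenbrand, L.~Rohwedder and K.~W\k{e}grzycki. Sensitivity, proximity and FPT algorithms for exact matroid problems. In \emph{FOCS}, 2024.
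\bibitem{FT87} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7, 1987.
\bibitem{GZ10} F.~Grandoni and R.~Zenklusen. Approximation schemes for multi-budgeted independence systems. In \emph{ESA}, 2010.
\bibitem{HL04} R.~Hassin and A.~Levin. An efficient polynomial time approximation scheme for the constrained minimum spanning tree problem using matroid intersection. \emph{SIAM J. Comput.} 33(2), 2004.
\bibitem{KS64} W.~Kautz and R.~Singleton. Nonrandom binary superimposed codes. \emph{IEEE Trans. Inform. Theory} 10, 1964.
\bibitem{La79} E.~L. Lawler. Fast approximation algorithms for knapsack problems. \emph{Math. Oper. Res.} 4, 1979.
\bibitem{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.
\bibitem{LOX26} S.~Liu, T.~Oki and C.~Xu. Proximity theorem and FPT algorithm for minimum group-labeled matroid bases. arXiv:2610.32798, 2026.
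\bibitem{MVV87} K.~Mulmuley, U.~Vazirani and V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 1987.
\bibitem{RG96} R.~Ravi and M.~X. Goemans. The constrained minimum spanning tree problem. In \emph{SWAT}, 1996.
\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Se95} P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica} 15, 1995.
\end{thebibliography}

\appendix

\section{Reduction to Compact Instances}\label{app:reduce}

We prove Lemma~\ref{lem:reduce}. Step~1 uses the representative sets of~\cite{DKS23}, and Step~3 is a Lagrangian argument in the style of~\cite{RG96}. We also need the following theorem.

\begin{theorem}[Frank and Tardos~\cite{FT87}]\label{thm:FT}
Given $x\in\mathbb{Q}^r$, one can compute in polynomial time a vector $\bar x\in\mathbb{Z}^r$ whose entries have $O(r^3)$ bits, such that $x\cdot b$ and $\bar x\cdot b$ have the same sign for all $b\in\{-1,0,1\}^r$.
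\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $\cm=(E,\cI)$. Delete the loops and assume that $\OPT(\ck)>0$. Below, to \emph{guess} a value means to list all possibilities. Guess $\alpha$ with $\alpha\le\OPT(\ck)\le2\alpha$, among the $O(\log|E|+1)$ values $2^j\max_ep(e)$. Multiply the profits by $7/(\eps\alpha)$. Now $\OPT(\ck)\le N$, and it suffices to lose at most $7$ units of profit. Call an element \emph{large} if its profit exceeds $1$. We modify an optimal solution in several steps.

\smallskip\noindent\emph{Step 1: few large elements.}
Group the large elements by $\lceil\log_{1+1/N}p(e)\rceil$. In each group, run the greedy algorithm by increasing cost, and stop if $N^2$ elements have been chosen. Let $R$ be the set of all chosen elements, so $|R|=O(N^3\log N)$.

Let $J$ consist of the elements of the solution with profit above $1/N$; then $|J|<N^2$. Suppose that $e\in J\setminus R$ is large. The elements chosen before $e$ in its group either span $e$ or number $N^2$. In both cases one of them is not spanned by $J-e$, and it can replace $e$ in $J$ at no extra cost. Make all such replacements, losing at most $1$ in total.

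The elements of the original solution that are not large form an independent set. By the exchange property, all but at most $N$ of those with profit at most $1/N$ can be added back to $J$. This loses at most $1$ more. Write the new solution as $X\cup S$, where $X\subseteq R$ and $S$ has no large element. Note that $|X|\le p(X)\le N$.

\smallskip\noindent\emph{Step 2: slack.}
Guess the largest cost $\sigma_0$ of an element of $S$, with $\sigma_0=0$ if $S$ is empty. Remove one element of this cost from $S$, if there is one, losing at most $1$. Now $c(X\cup S)\le\beta-\sigma_0$. Let $E'$ be the set of elements that are not large and cost at most $\sigma_0$.

\smallskip\noindent\emph{Step 3: a greedy set.}
Add to $E'$ a dummy element with $p=c=0$, and sort by non-increasing $p-\mu c$ as $\mu$ grows from $0$ to $\infty$. This gives a sequence of $O(|E|^2)$ orders. Consecutive orders differ by an adjacent transposition and are both valid for a common $\mu\ge0$. Run the greedy algorithm on the elements that precede the dummy in order number $t$. Let $G_t$ be its result in $\cm$, and $S_t$ its result in $\cm/X$.

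Then $S_t\subseteq G_t$, and $X\cup S_t$ is a basis of $\cm|(X\cup G_t)$. Hence $|G_t\setminus S_t|\le|X|\le N$. Also, $S_t$ maximizes $p-\mu c$ over the subsets of $E'$ that are independent in $\cm/X$, for each $\mu$ for which its order is valid.

The last set $S_t$ has cost zero, so there is a first $t$ with $c(S_t)\le c(S)$. If this is the first order, then $p(S_t)\ge p(S)$. Otherwise $c(S_{t-1})>c(S)$, and the optimality of $S_{t-1}$ gives $p(S_{t-1})\ge p(S)$. Since $|S_{t-1}\setminus S_t|\le1$, we get $p(S_t)\ge p(S)-1$. Guess $t$, and write the new solution as $X\cup(G_t\setminus O)$, where $O=G_t\setminus S_t$.

\smallskip\noindent\emph{Step 4: few removable elements.}
Let $\cm^*$ be the dual of $\cm|(R\cup G_t)$. Its rank is at most $|R|$, because $G_t$ is independent. Group the elements of $G_t$ by $\lfloor Np(e)\rfloor$. In each group, run the greedy algorithm for $\cm^*$ by decreasing cost. Let $G$ be the set of all chosen elements, so $|G|\le(N+1)|R|$.

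The set $Z=(R\setminus X)\cup O$ is spanning in $\cm^*$. For $e\in O$, the set $Z-e$ is not spanning, because the solution is a basis of $\cm|(X\cup G_t)$. Suppose that $e\in O\setminus G$. Then $e$ is spanned in $\cm^*$ by chosen elements of its group that cost at least $c(e)$. One of these, $e'$, is not spanned by $Z-e$, so $Z-e+e'$ is spanning. Replace $e$ by $e'$ in $O$. The solution remains a basis of $\cm|(X\cup G_t)$, its cost does not increase, and it loses at most $1/N$. After at most $N$ replacements, $O\subseteq G$.

\smallskip\noindent\emph{Step 5: the compact instance.}
Guess the size of the solution and its at most $N/L$ elements of profit above $L$. Let $C$ consist of these elements and $G_t\setminus G$, and let $B$ be the rest of the solution. Restrict $\cm/C$ to $G\cup\{e\in R:p(e)\le L\}$ and truncate it to rank $|B|$. This matroid is $\cm_0$. It has $O(N^4\log N)$ elements, and $B$ is a basis of it. Round the profits down to multiples of $1/n$, losing at most $1$. The basis $B$ is light, since $\lambda(B\sd G)\le2p(X)+|O|\le3N$.

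Apply Theorem~\ref{thm:FT} to the vector formed by the costs of the elements of $\cm_0$, $\sigma_0$ and $\beta-c(C)$. Denote the resulting integers by $\bar c$, $\bar\sigma_0$ and $\bar\beta$. Then $\bar c\ge0$, $\bar c\le\bar\sigma_0$ on $G$, and $\bar c(B)+\bar\sigma_0\le\bar\beta$. The costs of the compact instance are $\bar c/\max\{\bar\sigma_0,\frac12\}$, and Definition~\ref{def:compact} is satisfied.

Let $Y$ be a basis whose compact cost exceeds that of $B$ by at most $1$. Then $\bar c(Y)\le\bar c(B)+\bar\sigma_0\le\bar\beta$, using integrality if $\bar\sigma_0=0$. Hence $Y\cup C$ is a solution of $\ck$. Steps~1 to~5 lose at most $6$ units of profit, and $Y$ is allowed to lose one more. The number of guesses is $n^{O(N/L)}\cdot\poly(|\ck|)$.
\end{proof}

\section{The Lower Bound}\label{app:lower}

The following construction is due to Doron-Arad, Kulik and Shachnai~\cite{DKS24}. We include it only to make the dependence on $\eps$ explicit.

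\begin{proposition}
For all sufficiently small $\eps$, any randomized algorithm that finds a $(1-\eps)$-approximate solution for \textnormal{BMI} with probability at least $\frac12$ makes $2^{\Omega(\eps^{-1/2})}$ queries on some instance with $O(\eps^{-1/2})$ elements.
\end{proposition}
\begin{proof}
Let $k=\lfloor1/(3\sqrt\eps)\rfloor$ and $E=\{1,\dots,2k\}$, with $c(e)=e$ and $p(e)=e+1$. Choose $\beta\le2k^2$ so that the family $\cF$ of $k$-element sets of cost $\beta$ has at least $\binom{2k}{k}/(2k^2)$ members. No two members of $\cF$ differ by a single swap. Hence, for each $S\in\cF$, the sets of size at most $k$ that are not in $\cF\setminus\{S\}$ are the independent sets of a matroid.

In this matroid, $S$ has profit $\beta+k<1/\eps$, and every other solution has profit at most $\beta+k-1$. So the algorithm must return $S$. A query outside $\cF$ reveals nothing about $S$, and a query in $\cF$ reveals only whether it equals $S$. For a uniformly random $S$, an algorithm with $Q$ queries therefore succeeds with probability at most $(Q+1)/|\cF|$.
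\end{proof}

\end{document}
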